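\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{question}[introthm]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Separating almost commuting matrices]{Optimal bounds for separating many almost commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
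We determine, up to universal constants and for all $n$ and $\epsilon$, how far $n$ projections with pairwise commutators of norm at most $\epsilon$ can be from commuting projections. We solve the same problem for self-adjoint and for unitary matrices when the Hilbert space may be enlarged. In particular, the threshold for separating $n$ overlapping qubits is $1/n$.
\end{abstract}

\maketitle

\section{Introduction}

Commuting self-adjoint matrices can be diagonalised simultaneously, and so the observables they represent can be measured together. Whether this is stable under small errors is a question with its roots in von Neumann's treatment of macroscopic observables (\cite{vN29}). For two self-adjoint matrices and the operator norm, stability is Lin's theorem (\cite{Li97}), and the optimal estimate was found by Kachkovskiy and Safarov (\cite{KS16}). For two unitaries, or three self-adjoint matrices, there are index obstructions (\cite{Vo83,Da85}). These disappear once one is allowed to enlarge the Hilbert space, as in Davidson's absorption theorem (\cite{Da85}). For a fixed number of projections there is no obstruction in the first place.

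Our subject is the dependence of these results on the \emph{number} of matrices. The \emph{overlap} of a tuple $A=(A_1,\dots,A_n)$ of operators on a finite-dimensional Hilbert space $H$ is $\ov(A)=\max_{i,j}\|[A_i,A_j]\|$. We measure the cost of separating it by
\begin{equation}\label{eq:sep}
\sep(A)=\inf\max_j\|N_jV-VA_j\|,
\end{equation}
where the infimum runs over all isometries $V\colon H\to K$ into arbitrary Hilbert spaces and all commuting bounded normal operators $N_1,\dots,N_n$ on $K$. This allows ordinary perturbations ($V=1$), perturbations after tensoring on an auxiliary system, and perturbations after adding a direct summand. A lower bound for $\sep(A)$ therefore applies to each of these.\footnote{It also bounds from below the distance from $A$ to the commuting normal tuples in any $\mathrm C^*$-algebra containing $B(H)$. Represent that algebra faithfully, and let $V$ be the inclusion of a copy of the identity representation of $B(H)$.}

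The dependence on $n$ was investigated by Chao, Reichardt, Sutherland and Vidick in \cite{CRSV17}. Call a self-adjoint unitary a \emph{reflection}, so that $P\mapsto 2P-1$ identifies projections with reflections. A \emph{qubit} is a pair $(X,Z)$ of anticommuting reflections. A family of qubits $(X_j,Z_j)$ has \emph{overlap at most $\epsilon$} if $\|[S_i,T_j]\|\le\epsilon$ for $i\ne j$ and $S,T\in\{X,Z\}$, and is \emph{independent} if this holds with $\epsilon=0$. Three things are proved in \cite[Section 3]{CRSV17}:
\begin{itemize}
\item if $n\epsilon$ is less than a small constant, then $n$ reflections, or $n$ qubits, of overlap $\epsilon$ can be separated by moving each of them by $O(n\epsilon)$;
\item for very small overlaps, of order at most $n^{-2}$, a movement of order $n\epsilon$ can be necessary;
\item for overlaps of order $\sqrt{(\log n)/n}$, there are $n$ qubits in fewer than $2^n$ dimensions, and these cannot be made independent within the same space.
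\end{itemize}
The resulting bounds on the worst-case movement are as follows, with constants suppressed.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Overlap&Lower bound&Upper bound\\ \hline
$\epsilon\lesssim n^{-2}$&$n\epsilon$&$n\epsilon$\\
$n^{-2}\lesssim\epsilon\lesssim n^{-1}$&$n^{-1}$&$n\epsilon$\\
$n^{-1}\lesssim\epsilon\lesssim\sqrt{(\log n)/n}$&$n^{-1}$&none\\ \hline
\end{tabular}
\end{center}
The upper bound comes from adding up $n$ errors of size $\epsilon$. One could hope that a better procedure, perhaps using auxiliary systems, would make these errors add in quadrature. This would move the threshold for separation to about $n^{-1/2}$, close to the third result above. So the following is left open.

\begin{question}\label{qn:main}
How far must $n$ matrices of overlap $\epsilon$ be moved in order to commute? In particular, where between $1/n$ and $\sqrt{(\log n)/n}$ does it become impossible to separate $n$ qubits by a small movement?
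\end{question}

Our main theorem answers this for all values of the parameters.

\begin{introthm}\label{thm:main}
Let $n\ge2$ and $\epsilon>0$. Up to universal multiplicative constants, the supremum of $\sep(A)$ over $n$-tuples of matrices with $\ov(A)\le\epsilon$ is
\begin{enumerate}[(i)]
\item $\min(1,n\epsilon)$ for tuples of reflections;
\item $\sqrt{n\epsilon}$ for tuples of self-adjoint matrices;
\item $\min(1,\sqrt{n\epsilon})$ for tuples of unitaries.
\end{enumerate}
Part (i) also holds for the ordinary distance to commuting reflections on the same space. The reflections giving its lower bound can be taken to be the first members of $n$ qubits of overlap at most $\epsilon$.
\end{introthm}

The new content is in the lower bounds. The upper bound in (i) is that of \cite{CRSV17}, and the other two come from standard dilation arguments. Beyond the threshold $1/n$ we obtain more: separation fails as badly as it possibly could.

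\begin{introthm}\label{thm:qubits}
Let $n\ge 2$ and $0<\epsilon\le1$, and put $\kappa=32(n\epsilon)^{-1/8}$. There are qubits $(X_j,Z_j)_{j=1}^n$ of overlap at most $\epsilon$ on a finite-dimensional space $H$ such that, for every isometry $V\colon H\to K$ and all commuting reflections $Y_1,\dots,Y_n$ on $K$,
\begin{equation}\label{eq:qubits}
\max_j\|Y_jV-VX_j\|^2\ge2-2\kappa
\quad\text{and}\quad
\max_j\|V^*Y_jV-X_j\|\ge1-\kappa.
\end{equation}
\end{introthm}

The values $2$ and $1$ are attained by any choice with $V^*Y_jV=0$, which amounts to ignoring the system and tossing $n$ coins. Thus when $n\epsilon$ is large, no joint measurement of the $X_j$ has a worst-case error appreciably smaller than that of guessing. In \cite{CRSV17} the gap between $1/n$ and $\sqrt{(\log n)/n}$ is posed in terms of dimension: can more than $n$ qubits fit into $2^n$ dimensions? We close the gap for separation, but we do not decide this packing question; see Remark~\ref{rem:packing}.

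To prove the lower bounds, we build operators which commute exactly on a neighbourhood of a sparse signed graph lying over the cube $\Z_2^n$. The signs prevent any global approximation by commuting operators. The neighbourhood has width proportional to $n$, so fading the operators out across it creates commutators of order only $1/n$. Several ingredients have precedents. Passing from locally consistent signs to a Hilbert space is the device behind the sum-of-squares lower bounds of Grigoriev and Schoenebeck (\cite{Gr01,Sc08}). Coudron and Vidick (\cite{CV15}) converted level $R$ solutions of a semidefinite hierarchy into operators with commutators $O(R^{-1/2})$. We need the rate $O(R^{-1})$, and obtain it from a slowly varying cut-off in the manner of Berg (\cite{Be75}). The graph is produced by Erd\H os's deletion method (\cite{Er59}), with a random walk estimate like that in Gromov's random labellings (\cite{Gro03}). The self-adjoint and unitary cases then follow by rescaling. Reflections cannot be rescaled, and for these we encode each unitary in a long string of qubits.

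Section~\ref{sec:prelim} contains some elementary estimates and the upper bounds. The examples are constructed in Section~\ref{sec:machinery}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. We return to qubits and prove Theorem~\ref{thm:qubits} in Section~\ref{sec:qubits}.

\section{Preliminaries}\label{sec:prelim}

All norms of operators are operator norms. We write $e_1,\dots,e_n$ for the standard generators of both $\Z^n$ and $\Z_2^n$, and $|z|$ for the number of non-zero coordinates of $z\in\Z_2^n$. Functions of a tuple are applied entrywise. By Fuglede's theorem, Borel functions of commuting normal operators again commute.

Adding entries to a tuple does not decrease $\sep$. Neither does replacing $A$ by $A\otimes1$ or by $A\oplus A'$, as one sees by composing isometries. In particular, a family of qubits can be padded with independent qubits on new tensor factors, without increasing its overlap or weakening a lower bound on $\sep$.

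For $a$ self-adjoint and $b$ arbitrary, differentiating $t\mapsto e^{ita}be^{-ita}$ gives $\|[e^{ia},b]\|\le\|[a,b]\|$. Using this twice, a self-adjoint tuple $a$ satisfies
\begin{equation}\label{eq:exp}
\ov(e^{ita})\le t^2\ov(a),\qquad t\in\R.
\end{equation}

The first lemma lets us replace the normal operators in \eqref{eq:sep} by reflections.

\begin{lemma}\label{lem:round}
Let $f\colon\R\to\C$ satisfy $\gamma=|f(1)-f(-1)|>0$. There is a Borel function $g\colon\C\to\{\pm1\}$ with the following property. If $a$ is a self-adjoint matrix on $H$, $V\colon H\to K$ is an isometry, $N$ is normal on $K$, and $\xi\in H$ is a unit vector with $a^2\xi=\xi$, then
\begin{equation}
\|g(N)V\xi-Va\xi\|\le\frac6\gamma\,\|NV-Vf(a)\|.
\end{equation}
\end{lemma}
\begin{proof}
Put $g(w)=1$ if $|w-f(1)|\le|w-f(-1)|$, and $g(w)=-1$ otherwise. For either choice of sign, $g(w)\ne\pm1$ forces $|w-f(\pm1)|\ge\gamma/2$. Hence $|g(w)\mp1|\le4\gamma^{-1}|w-f(\pm1)|$ for all $w$. Write $\xi=\xi_++\xi_-$ with $a\xi_\pm=\pm\xi_\pm$. By the spectral theorem,
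\begin{equation}
\|(g(N)\mp1)V\xi_\pm\|\le\frac4\gamma\|(N-f(\pm1))V\xi_\pm\|
\le\frac4\gamma\|NV-Vf(a)\|\,\|\xi_\pm\|.
\end{equation}
Now add the two estimates, using $\|\xi_+\|+\|\xi_-\|\le\sqrt2$ and $4\sqrt2<6$.
\end{proof}

The next lemma is a familiar F\o lner argument (compare \cite{Oz13}). It will be used for a lower bound as well as an upper bound.

\begin{lemma}\label{lem:folner}
Let $u=(u_1,\dots,u_m)$ be unitaries on $H$ and let $q\ge2$ be an integer. Suppose that $W_x\colon H\to K$, for $x\in\{0,\dots,q\}^m$, are isometries such that
\begin{equation}\label{eq:gauge}
\|W_{x+e_j}u_j-W_x\|\le\eta\quad\text{whenever }x_j<q.
\end{equation}
Then $\sep(u)\le\eta+\pi/q$.
\end{lemma}
\begin{proof}
Let $\psi\in\ell^2(\Z)$ be the unit vector proportional to $\sin(\pi t/q)$ for $0\le t\le q$ and zero elsewhere. Its inner product with its translate by $1$ is $\cos(\pi/q)$, so the distance between the two is at most $\pi/q$. Put $\Psi(x)=\prod_j\psi(x_j)$, and define an isometry $V\colon H\to\ell^2(\Z^m)\otimes K$ by
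\begin{equation}
V\xi=\sum_x\Psi(x)\,\delta_x\otimes W_x\xi.
\end{equation}
Let $S_j$ be the shift by $e_j$ on the first factor. These are commuting unitaries. For a unit vector $\xi$, \eqref{eq:gauge} shows that $S_jV\xi$ is within $\eta$ of
\begin{equation}
\sum_x\Psi(x)\,\delta_{x+e_j}\otimes W_{x+e_j}u_j\xi=\sum_y\Psi(y-e_j)\,\delta_y\otimes W_yu_j\xi,
\end{equation}
and this is within $\pi/q$ of $Vu_j\xi$.
\end{proof}

We now record the upper bounds. The proof of (ii) is the joint measurement scheme of Arthurs and Kelly (\cite{AK65}); an approximate joint measurement of almost commuting observables is also constructed by Hastings in \cite{Ha09}. We give the details in order to track the dependence on $n$.

\begin{proposition}\label{prop:upper}
Let $A$ be an $n$-tuple of matrices with $\ov(A)\le\epsilon$.
\begin{enumerate}[(i)]
\item If the $A_j$ are reflections, there are commuting reflections $Y_j$ on the same space with $\|Y_j-A_j\|\le\min(2,16n\epsilon)$.
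\item If the $A_j$ are self-adjoint, there are an isometry $V$ and commuting bounded self-adjoint operators $N_j$ with $\|N_jV-VA_j\|\le4\sqrt{n\epsilon}$.
\item If the $A_j$ are unitary, then $\sep(A)\le6\min(1,\sqrt{n\epsilon})$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): By \cite[Theorem 3.2]{CRSV17}, $n$ projections on a finite-dimensional space with overlap at most $\epsilon'\le1/(32n)$ are each within $8n\epsilon'$ of commuting projections. If $n\epsilon\le1/8$, apply this to $(1+A_j)/2$ with $\epsilon'=\epsilon/4$. Otherwise take $Y_j=1$.

(ii): Fix $T>0$. Let $\psi(t)=\sqrt{2/T}\cos(\pi t/T)$ for $|t|\le T/2$, and $\psi(t)=0$ elsewhere, so that $\|\psi\|_2=1$ and $\|\psi'\|_2=\pi/T$. For $p\in\R^n$ put $\Psi(p)=\prod_j\psi(p_j)$ and $P(p)=\sum_kp_kA_k$. Define an isometry $V\colon H\to L^2(\R^n,H)$ by $(V\xi)(p)=\Psi(p)e^{iP(p)}\xi$. Duhamel's formula gives
\begin{equation}
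-i\partial_je^{iP}-e^{iP}A_j=\int_0^1e^{i(1-t)P}[A_j,e^{itP}]\,dt,
\end{equation}
which has norm at most $\frac12\|[P,A_j]\|$. Therefore
\begin{equation}\label{eq:AK}
\|-i\partial_jV-VA_j\|\le\frac\pi T+\frac12\Big(\int\Big\|\sum_kp_k[A_k,A_j]\Big\|^2\Psi(p)^2\,dp\Big)^{1/2}.
\end{equation}
The second term is at most $n\epsilon T/4$. With $T=(n\epsilon)^{-1/2}$ the right hand side is strictly less than $4\sqrt{n\epsilon}$. The self-adjoint operators $-i\partial_j$ have commuting spectral measures, and their domains contain the finite-dimensional space $VH$. So we may take for $N_j$ a sufficiently large bounded truncation of $-i\partial_j$.

(iii): We may assume $n\epsilon<1$. Put $q=\lceil(n\epsilon)^{-1/2}\rceil\geq 2$ and $W_x=(A_1^{x_1}\cdots A_n^{x_n})^*$. Moving one factor $A_j$ past at most $nq$ others shows that \eqref{eq:gauge} holds with $\eta=nq\epsilon\le2\sqrt{n\epsilon}$. Now apply Lemma~\ref{lem:folner}.
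\end{proof}

\section{Machinery for the lower bounds}\label{sec:machinery}

The examples in both theorems come from the following result.

\begin{proposition}\label{prop:core}
Let $n,R\ge1$ be integers and $d\ge1$ a real number with $n\ge2^{12}d^4R$. There is a tuple $a=(a_1,\dots,a_n)$ of self-adjoint contractions on a finite-dimensional space $H$ such that
\begin{enumerate}[(i)]
\item $\ov(a)\le4/R$, and
\item for every isometry $V\colon H\to K$ and all commuting reflections $Y_1,\dots,Y_n$ on $K$, there are an index $j$ and a unit vector $\xi\in H$ with
\begin{equation}
a_j^2\xi=\xi\quad\text{and}\quad\re\langle Y_jV\xi,Va_j\xi\rangle\le8/\sqrt d.
\end{equation}
\end{enumerate}
\end{proposition}

Here is the plan. We take a graph whose edges are labelled by directions $j\in\{1,\dots,n\}$ and carry signs, and attach a unit vector $\xi_v$ to each vertex. We want $a_j\xi_v=\pm\xi_w$, with the prescribed sign, along every edge $vw$ of direction $j$. If the signs are chosen at random, commuting reflections cannot even approximate these relations on average. On the other hand, commutativity only constrains paths which use every direction an even number of times. So if no path of moderate length comes close to doing this, the relations should be consistent with commutativity up to a large scale.

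The graph is found in Section~\ref{subsec:graph}, and the operators are built in Section~\ref{subsec:cutoff}. In Section~\ref{subsec:unary} we explain how to pass from unitaries to qubits. Until the proof of Proposition~\ref{prop:core} is complete, we fix $n,R,d$ as in its statement and write $L=4(R+1)$.

\subsection{A sparse graph over the cube}\label{subsec:graph}

By a \emph{graph over the cube} we mean a finite simple graph, with vertex set $\Gamma$ and edge set $E$, together with a map $p\colon\Gamma\to\Z_2^n$ such that $|p(v)-p(w)|=1$ for each edge $vw$. The \emph{direction} of this edge is the index $j$ with $p(w)=p(v)+e_j$. Paths have distinct vertices, and $\rho$ denotes the path metric.

\begin{lemma}\label{lem:graph}
There is a non-empty graph over the cube such that
\begin{enumerate}[(a)]
\item $|E|\ge d|\Gamma|/4$;
\item there are no cycles of length at most $3L$; and
\item if $L<\rho(v,w)\le2L$, then $|p(v)-p(w)|>L/2$.
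\end{enumerate}
\end{lemma}
\begin{proof}
Put $M=\lceil24Ld^{3L}\rceil$ and $\Gamma=\Z_2^n\times\{1,\dots,M\}$, and let $p$ be the first coordinate. Join each pair $v,w$ with $|p(v)-p(w)|=1$ independently with probability $d/(nM)$. Every vertex has $nM$ potential neighbours, so the expected number of edges is $d|\Gamma|/2$. The expected number of cycles of length $\ell$ is at most
\begin{equation}
|\Gamma|(nM)^{\ell-1}\Big(\frac d{nM}\Big)^\ell\le|\Gamma|\frac{d^\ell}M.
\end{equation}
Summing over $\ell\le3L$ gives at most $|\Gamma|/8$.

Call a path \emph{bad} if its length $\ell$ satisfies $L<\ell\le2L$ and its endpoints satisfy $|p(v)-p(w)|\le L/2$. The expected number of bad paths of length $\ell$ is at most
\begin{equation}\label{eq:bad}
|\Gamma|\,d^\ell\,\mathbb P(|S_\ell|\le L/2),
\end{equation}
where $(S_t)$ is the simple random walk on $\Z_2^n$ started at $0$. If $|S_\ell|\le L/2<\ell/2$, then more than $\ell/4$ of the first $\ell$ steps decrease $|S_t|$. Conditionally on the past, each of these $\ell$ steps decreases $|S_t|$ with probability at most
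\begin{equation}
2L/n\le16R/n\le(4d)^{-4}.
\end{equation}
A union bound over the sets of $\lceil\ell/4\rceil$ steps gives $\mathbb P(|S_\ell|\le L/2)\le2^\ell(4d)^{-\ell}$. So \eqref{eq:bad} is at most $2^{-\ell}|\Gamma|$, and the expected number of bad paths is at most $2^{-L}|\Gamma|\le|\Gamma|/8$.

Hence there is an outcome in which the number of edges exceeds the total number of short cycles and bad paths by at least $(d/2-1/4)|\Gamma|\ge d|\Gamma|/4$. Delete an edge from each short cycle and each bad path. The remaining graph satisfies (a) and (b). It satisfies (c) because a geodesic violating (c) would be a bad path.
\end{proof}

Fix such a graph. To choose the signs we use Grothendieck's inequality with real constant less than $2$ (see \cite{Pi12}). This says that if a real matrix $(m_{vw})$ satisfies $\sum m_{vw}\alpha_v\beta_w\le t$ for all choices of signs $\alpha_v,\beta_w$, then $\sum m_{vw}\langle\zeta_v,\zeta'_w\rangle\le2t$ for all unit vectors $\zeta_v,\zeta'_w$ in a real Hilbert space.

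\begin{lemma}\label{lem:signs}
There is a function $s\colon E\to\{\pm1\}$ such that, for all unit vectors $(\zeta_v)_{v\in\Gamma}$ in a Hilbert space,
\begin{equation}
\frac1{|E|}\sum_{vw\in E}s(vw)\re\langle\zeta_v,\zeta_w\rangle\le\frac8{\sqrt d}.
\end{equation}
\end{lemma}
\begin{proof}
Orient the edges arbitrarily, choose the signs $s(vw)$ independently and uniformly, and put $t=2\sqrt{|\Gamma||E|}$. For fixed $\alpha,\beta\in\{\pm1\}^\Gamma$, Hoeffding's inequality bounds the probability that $\sum_{vw\in E}s(vw)\alpha_v\beta_w>t$ by $e^{-t^2/(2|E|)}=e^{-2|\Gamma|}$. There are $4^{|\Gamma|}<e^{2|\Gamma|}$ pairs $(\alpha,\beta)$, so for some $s$ none of these events occurs. Apply Grothendieck's inequality to the real inner product $\re\langle\cdot,\cdot\rangle$, and note that $2t\le8|E|/\sqrt d$ by Lemma~\ref{lem:graph}(a).
\end{proof}

\subsection{Thickening and cutting off}\label{subsec:cutoff}

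Fix $s$ as in Lemma~\ref{lem:signs}. When $\rho(v,w)\le L$, there is a unique geodesic from $v$ to $w$ by Lemma~\ref{lem:graph}(b), and we let $k(v,w)$ be the product of the signs along it. In particular $k(v,v)=1$. When $\rho(v,w)>L$, put $k(v,w)=0$. For $z\in\Z_2^n$, define
\begin{equation}
\Gamma_z=\{v\in\Gamma:|p(v)-z|\le R+1\}.
\end{equation}

\begin{lemma}\label{lem:kernel}
For each $z$, the condition $\rho(v,w)\le L$ is an equivalence relation on $\Gamma_z$. If $v,w,v_0\in\Gamma_z$ lie in the same class, then $k(v,w)=k(v,v_0)k(w,v_0)$.
\end{lemma}
\begin{proof}
Any $v,w\in\Gamma_z$ satisfy $|p(v)-p(w)|\le2(R+1)=L/2$. By Lemma~\ref{lem:graph}(c), $\rho(v,w)\le2L$ then implies $\rho(v,w)\le L$, which gives transitivity. The three geodesics joining $v,w,v_0$ form a closed walk of length at most $3L$. By Lemma~\ref{lem:graph}(b) its edges span a tree, so it traverses each edge an even number of times. Thus the product of its signs is $1$.
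\end{proof}

Let $H$ be the Hilbert space with an orthonormal basis $(\delta_{z,c})$, where $z\in\Z_2^n$ and $c$ runs over the equivalence classes in $\Gamma_z$. Choose a base point $v_{z,c}$ in each class, and for $v\in c$ put
\begin{equation}
[v,z]=k(v,v_{z,c})\,\delta_{z,c}.
\end{equation}
By Lemma~\ref{lem:kernel}, these unit vectors satisfy
\begin{equation}\label{eq:gram}
\langle[v,z],[w,z']\rangle=\begin{cases}k(v,w),&z=z',\\0,&z\ne z'.\end{cases}
\end{equation}
The important feature of \eqref{eq:gram} is that $k(v,w)$ does not depend on $z$. It follows that, for each $j$, the formula
\begin{equation}\label{eq:T}
T_j[v,z]=[v,z+e_j],\qquad v\in\Gamma_z\cap\Gamma_{z+e_j},
\end{equation}
defines an isometric involution of the span of the vectors appearing in it. This span is spanned by basis vectors. Extend $T_j$ by zero on the remaining basis vectors. Then $T_j$ is a self-adjoint contraction, which sends each basis vector to zero or, up to sign, to a basis vector.

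Define the \emph{height} of a basis vector by
\begin{equation}
t(z,c)=\min_{v\in c}|p(v)-z|\in\{0,\dots,R+1\},
\end{equation}
and let $h$ be the diagonal positive contraction given by
\begin{equation}
h\delta_{z,c}=\max\big(0,1-t(z,c)/R\big)\,\delta_{z,c}.
\end{equation}

\begin{lemma}\label{lem:cutoff}
For all $i,j$, we have $\|[h,T_j]\|\le1/R$ and $[T_i,T_j]h=0$.
\end{lemma}
\begin{proof}
Suppose that $T_j\delta_{z,c}=\pm\delta_{z',c'}$. Then $z'=z+e_j$, and there is some $v\in c\cap c'$. We claim that $t(z',c')\le t(z,c)+1$. This is clear if $t(z,c)=R+1$. Otherwise, let $w\in c$ attain the minimum defining $t(z,c)$. Then $|p(w)-z'|\le t(z,c)+1\le R+1$, so $w\in\Gamma_{z'}$. As $\rho(v,w)\le L$, we have $w\in c'$, and the claim follows. By symmetry the two heights differ by at most $1$. So $[h,T_j]$ has at most one non-zero entry in each row and column, of modulus at most $1/R$. This proves the first assertion.

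A basis vector on which $h$ is non-zero has the form $\pm[v,z]$ with $|p(v)-z|\le R-1$. Then $v\in\Gamma_{z'}$ for every $z'$ with $|z'-z|\le2$. By \eqref{eq:T}, both $T_iT_j$ and $T_jT_i$ send $[v,z]$ to $[v,z+e_i+e_j]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Set $a_j=hT_jh$. By Lemma~\ref{lem:cutoff}, the last term vanishes in the identity
\begin{equation}
[a_i,a_j]=h\big([T_i,h^2]T_j-[T_j,h^2]T_i\big)h+h^3[T_i,T_j]h,
\end{equation}
and $\|[T_j,h^2]\|\le2/R$ for all $j$. This gives (i).

For $v\in\Gamma$, put $\xi_v=[v,p(v)]$. This has height zero, so $h\xi_v=\xi_v$. Let $vw$ be an edge of direction $j$. Then $T_j\xi_v=[v,p(w)]$, which equals $s(vw)\xi_w$ by \eqref{eq:gram}. The same holds with $v$ and $w$ exchanged, so
\begin{equation}\label{eq:edge}
a_j\xi_v=s(vw)\xi_w\quad\text{and}\quad a_j^2\xi_v=\xi_v.
\end{equation}

Now let $V$ and $Y_1,\dots,Y_n$ be as in (ii). Since the $Y_j$ are commuting reflections, $z\mapsto Y^z=\prod_jY_j^{z_j}$ is a unitary representation of $\Z_2^n$. Consider the unit vectors $\zeta_v=Y^{p(v)}V\xi_v$. For an edge $vw$ of direction $j$, \eqref{eq:edge} gives
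\begin{equation}
s(vw)\langle\zeta_v,\zeta_w\rangle=s(vw)\langle Y_jV\xi_v,V\xi_w\rangle=\langle Y_jV\xi_v,Va_j\xi_v\rangle.
\end{equation}
By Lemma~\ref{lem:signs}, the real part of this is at most $8/\sqrt d$ for at least one edge. That edge supplies $j$ and $\xi=\xi_v$.
\end{proof}

For Theorem~\ref{thm:main} we only need a fixed value of $d$.

\begin{corollary}\label{cor:core}
There is a constant $C_0\ge1$ such that, for every $n\ge2$, there is an $n$-tuple $a$ of self-adjoint matrices with $\ov(a)\le C_0/n$ and
\begin{equation}\label{eq:core}
\sep(ta)\ge t/6\quad(t>0),\qquad\sep(e^{ita})\ge t/8\quad(0<t\le1).
\end{equation}
\end{corollary}
\begin{proof}
Put $n_0=2^{44}$ and $C_0=8n_0$. We first find $a$ with $\ov(a)\le C_0/n$ such that, for every isometry $V$ and all commuting reflections $Y_j$, there are an index $j$ and a unit vector $\xi$ with
\begin{equation}\label{eq:half}
a_j^2\xi=\xi\quad\text{and}\quad\|Y_jV\xi-Va_j\xi\|\ge1/2.
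\end{equation}
For $n\ge n_0$, use Proposition~\ref{prop:core} with $d=2^8$ and $R=\lfloor n/n_0\rfloor\ge n/(2n_0)$. It provides unit vectors $Y_jV\xi$ and $Va_j\xi$ whose inner product has real part at most $1/2$, so their distance is at least $1$. For $n<n_0$, let $a_1,a_2$ be anticommuting reflections on $\C^2$, and let the other entries be zero. Then \eqref{eq:half} follows from $2=\|[a_1,a_2]\|\le4\max_{j=1,2}\|Y_jV-Va_j\|$.

Given $f$ and commuting normal operators $N_j$, apply \eqref{eq:half} to the reflections $Y_j=g(N_j)$ from Lemma~\ref{lem:round}. This shows that
\begin{equation}
\sep(f(a))\ge|f(1)-f(-1)|/12.
\end{equation}
Take $f(x)=tx$ and $f(x)=e^{itx}$, and use $\sin t\ge3t/4$ for $0<t\le1$.
\end{proof}

\subsection{From unitaries to qubits}\label{subsec:unary}

Let $u=(u_1,\dots,u_m)$ be unitary matrices on $H$ and let $q\ge1$. Index the factors of $(\C^2)^{\otimes mq}$ by the pairs $(j,l)$ with $1\le j\le m$ and $1\le l\le q$. Write $b_{j,l}$ for the operator on the factor $(j,l)$ which sends $\delta_0$ to $\delta_1$ and $\delta_1$ to $0$. On $H\otimes(\C^2)^{\otimes mq}$, define
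\begin{equation}\label{eq:XZ}
X_{j,l}=u_j\otimes b_{j,l}+u_j^*\otimes b_{j,l}^*,\qquad Z_{j,l}=1\otimes(b_{j,l}^*b_{j,l}-b_{j,l}b_{j,l}^*).
\end{equation}
We write $X$ for the $mq$-tuple $(X_{j,l})$.

\begin{lemma}\label{lem:unary}
The pairs $(X_{j,l},Z_{j,l})$ are qubits of overlap at most $\ov(u)$. For every $\eta>3\sep(X)$, there are isometries $W_x$, for $x\in\{0,\dots,q\}^m$, satisfying \eqref{eq:gauge}.
\end{lemma}
\begin{proof}
Clearly $X_{j,l}$ and $Z_{j,l}$ are anticommuting reflections, and $Z_{j,l}$ commutes with the operators belonging to every other pair. For $(i,l)\ne(j,l')$, the commutator $[X_{i,l},X_{j,l'}]$ is a block matrix with at most one non-zero block in each row and column. Each such block has the form $[u_i^{\pm1},u_j^{\pm1}]$, and so has norm $\|[u_i,u_j]\|$. This proves the first assertion.

By Lemma~\ref{lem:round} with $f(x)=x$, there are an isometry $V$ and commuting reflections $Y_{j,l}$ with $\|Y_{j,l}V-VX_{j,l}\|\le\eta$. For $x\in\{0,\dots,q\}^m$, let $\omega_x$ be the elementary tensor whose factor $(j,l)$ is $\delta_1$ if $l\le x_j$, and $\delta_0$ otherwise. Put
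\begin{equation}
Y_x=\prod_j\prod_{l\le x_j}Y_{j,l},\qquad W_x\xi=Y_xV(\xi\otimes\omega_x).
\end{equation}
Suppose $x_j<q$, and let $l=x_j+1$. Then $X_{j,l}(\xi\otimes\omega_x)=u_j\xi\otimes\omega_{x+e_j}$, and $Y_{x+e_j}=Y_xY_{j,l}$ by commutativity. Hence
\begin{equation}
(W_{x+e_j}u_j-W_x)\xi=Y_xY_{j,l}(VX_{j,l}-Y_{j,l}V)(\xi\otimes\omega_x),
\end{equation}
which has norm at most $\eta\|\xi\|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are given by Proposition~\ref{prop:upper}. For the lower bounds in (ii) and (iii), take $a$ from Corollary~\ref{cor:core}. With $t=\sqrt{n\epsilon/C_0}$, we have $\ov(ta)\le\epsilon$ and $\sep(ta)\ge t/6$, which proves (ii). With $t=\min(1,\sqrt{n\epsilon/C_0})$, we have $\ov(e^{ita})\le\epsilon$ by \eqref{eq:exp} and $\sep(e^{ita})\ge t/8$, which proves (iii).

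We turn to (i). Put
\begin{equation}
\theta=\min(1,n\epsilon),\qquad C_1=2^{12}C_0,\qquad q=\lceil2C_1/\theta\rceil,
\end{equation}
so that $64\le q\le3C_1/\theta$. We shall construct at most $n$ qubits, of overlap at most $\theta/n\le\epsilon$, whose first members satisfy $\sep(X)\ge\theta/(72C_1)$. Padding then gives exactly $n$ qubits. As $\sep(X)$ is at most the ordinary distance from $X$ to commuting reflections, this will prove all the remaining assertions.

Suppose first that $n\ge2q$. Let $m=\lfloor n/q\rfloor\ge2$, so that $n/2\le mq\le n$. Take the $m$-tuple $a$ from Corollary~\ref{cor:core}, and let $u=e^{ita}$ with $t=64/q$. By \eqref{eq:exp} and \eqref{eq:core},
\begin{equation}
\ov(u)\le\frac{C_1}{mq^2}\le\frac{2C_1}{nq}\le\frac\theta n
\quad\text{and}\quad\sep(u)\ge\frac8q.
\end{equation}
Form the $mq$ qubits \eqref{eq:XZ}. By Lemma~\ref{lem:unary} their overlap is at most $\theta/n$. Lemmas~\ref{lem:unary} and~\ref{lem:folner} together give $\sep(u)\le3\sep(X)+\pi/q$. Therefore
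\begin{equation}
\sep(X)\ge\frac{8-\pi}{3q}\ge\frac1q\ge\frac\theta{3C_1}.
\end{equation}

Now suppose that $n<2q$, so $\theta<6C_1/n$. This is the range of very small overlaps, and we use a variant of the example in \cite[Section 3.2.4]{CRSV17}. Put $r=\lfloor n/2\rfloor\ge n/3$ and $D=\lceil7C_1n/\theta\rceil$. Then $4r^2\le n^2<D\le8C_1n/\theta$. Let $u_1,u_2$ be the $D\times D$ clock and shift matrices, so $u_1u_2=e^{2\pi i/D}u_2u_1$. Form the $2r$ qubits \eqref{eq:XZ}, with $r$ in place of $q$. Their overlap is at most $2\pi/D\le\theta/n$.

Let $\eta>3\sep(X)$, and take isometries $W_x$ from Lemma~\ref{lem:unary}. Applying \eqref{eq:gauge} along the two routes round the boundary of $\{0,\dots,r\}^2$ shows that $W_{(r,r)}u_1^ru_2^r$ and $W_{(r,r)}u_2^ru_1^r$ are both within $2r\eta$ of $W_{(0,0)}$. Thus
\begin{equation}
4r\eta\ge\|[u_1^r,u_2^r]\|=2\sin(\pi r^2/D)\ge4r^2/D.
\end{equation}
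Hence $\sep(X)\ge r/(3D)\ge\theta/(72C_1)$.
\end{proof}

Theorem~\ref{thm:main} also identifies the growth of the best constant in the version of Davidson's absorption theorem for $n$-tuples.

\begin{corollary}
For every $n$-tuple $A$ of self-adjoint matrices with $\ov(A)\le\epsilon$, there is a commuting self-adjoint tuple $B$ on a separable Hilbert space such that $A\oplus B$ is entrywise within $16\sqrt{n\epsilon}$ of a commuting self-adjoint tuple. For all $n\geq 2$ and $\epsilon>0$, this bound is optimal up to a universal constant.
\end{corollary}
\begin{proof}
Optimality follows from Theorem~\ref{thm:main}(ii), since $\sep(A)$ is at most the distance from $A\oplus B$ to any commuting normal tuple. For the upper bound, take $V$ and $N$ from Proposition~\ref{prop:upper}(ii), and put $\eta=4\sqrt{n\epsilon}$ and $P=VV^*$. Define $N_j'=VA_jV^*+(1-P)N_j(1-P)$. Then
\begin{equation}
N_j-N_j'=(N_jV-VA_j)V^*+PN_j(1-P),
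\end{equation}
and $\|PN_j(1-P)\|=\|(1-P)N_jV\|\le\eta$. So $\|N_j-N_j'\|\le2\eta$. Let $B$ and $B'$ be the direct sums of countably many copies of $N$ and $N'$ respectively. As $A$ is a direct summand of $N'$, the tuple $A\oplus B'$ is unitarily equivalent to $B'$. It is therefore within $2\eta$ of a commuting self-adjoint tuple, and it is also within $2\eta$ of $A\oplus B$.
\end{proof}

\begin{remark}
For $d=2^8$, the space in Proposition~\ref{prop:core} has dimension at most $4^nM=e^{O(n)}$, with $M$ as in the proof of Lemma~\ref{lem:graph}. Exponential size cannot be avoided in Theorem~\ref{thm:main}(ii). Indeed, under the measure $\Psi^2\,dp$ the variables $p_k$ in \eqref{eq:AK} are independent, symmetric and bounded by $T/2$. For $D\times D$ matrices, the matrix Khintchine inequality (see \cite{Tr16}) bounds the second term of \eqref{eq:AK} by a constant times $T\epsilon\sqrt{n\log(2D)}$. Optimising over $T$ gives
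\begin{equation}
\sep(A)\le C\epsilon^{1/2}\big(n\log(2D)\big)^{1/4}
\end{equation}
for a universal constant $C$. So the errors do add in quadrature, up to a logarithm, when $D$ is polynomial in $n$.
\end{remark}

\section{Overlapping qubits}\label{sec:qubits}

To obtain the extremal constants in Theorem~\ref{thm:qubits}, we let the parameter $d$ in Proposition~\ref{prop:core} grow with $n\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:qubits}]
Put $R=\lceil\pi^2/\epsilon\rceil\le16/\epsilon$ and $d=(n/(2^{12}R))^{1/4}$. Then
\begin{equation}
8/\sqrt d=8(2^{12}R/n)^{1/8}\le32(n\epsilon)^{-1/8}=\kappa.
\end{equation}
If $d<1$, then $\kappa>1$ and any $n$ independent qubits will do. Otherwise, take the tuple $a$ from Proposition~\ref{prop:core}, and set $u_j=\exp(i\pi(1-a_j)/2)$. By \eqref{eq:exp}, we have $\ov(u)\le\pi^2/R\le\epsilon$. Let $(X_j,Z_j)$ be the qubits \eqref{eq:XZ} with $m=n$ and $q=1$. Their overlap is at most $\epsilon$ by Lemma~\ref{lem:unary}.

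Let $\omega=(2^{-1/2}(\delta_0+\delta_1))^{\otimes n}$. The function $\exp(i\pi(1-x)/2)$ takes the values $\pm1$ at $x=\pm1$. So if $a_j^2\xi=\xi$, then $u_j\xi=u_j^*\xi=a_j\xi$, and hence
\begin{equation}
X_j(\xi\otimes\omega)=a_j\xi\otimes\omega.
\end{equation}
Given $V$ and $Y_1,\dots,Y_n$, apply Proposition~\ref{prop:core}(ii) to the isometry $\xi\mapsto V(\xi\otimes\omega)$. We obtain an index $j$ and a unit vector $\zeta=\xi\otimes\omega$ with
\begin{equation}
\re\langle Y_jV\zeta,VX_j\zeta\rangle\le\kappa.
\end{equation}
It follows that $\|Y_jV\zeta-VX_j\zeta\|^2\ge2-2\kappa$ and that $\re\langle(X_j-V^*Y_jV)\zeta,X_j\zeta\rangle\ge1-\kappa$. These give \eqref{eq:qubits}.
\end{proof}

A \emph{joint measurement} with $n$ binary outcomes is a family $(M_x)_{x\in\{\pm1\}^n}$ of positive operators on $H$ with sum $1$. Its $j$-th \emph{marginal} is $\sum_xx_jM_x$. We can now state the answer to the second part of Question~\ref{qn:main}.

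\begin{corollary}\label{cor:threshold}
Let $(\epsilon_n)$ be a sequence in $(0,1]$.
\begin{enumerate}[(i)]
\item If $n\epsilon_n\to0$, then any $n$ qubits of overlap at most $\epsilon_n$ on a finite-dimensional space are within $o(1)$ of independent qubits on that space.
\item If $n\epsilon_n\to\infty$, then there are $n$ qubits of overlap at most $\epsilon_n$ which remain at distance at least $\sqrt2-o(1)$ from independent qubits, whatever auxiliary system or direct summand is added. Moreover, for every joint measurement, some marginal is at distance at least $1-o(1)$ from the corresponding $X_j$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is contained in \cite[Theorem 3.6]{CRSV17}, which separates qubits of overlap $\epsilon$ by a movement of $O(n\epsilon)$ whenever $\epsilon/(1-\epsilon)^2\le1/(64n)$. For (ii), use the qubits of Theorem~\ref{thm:qubits}. The first members of independent qubits are commuting reflections, so the first assertion follows from \eqref{eq:qubits}. Given a joint measurement, define $V\colon H\to\bigoplus_xH$ by $V\xi=(M_x^{1/2}\xi)_x$, and let $Y_j$ act as $x_j$ on the summand $x$. Then $V$ is an isometry and $V^*Y_jV$ is the $j$-th marginal, so \eqref{eq:qubits} applies again.
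\end{proof}

\begin{remark}\label{rem:packing}
In \cite{CRSV17}, separation is used to show that $n$ qubits of overlap at most $c/n$ require $2^n$ dimensions. Corollary~\ref{cor:threshold} shows that this method cannot be extended to overlaps of larger order. Our examples act on spaces of dimension at least $2^n$, so they do not determine the smallest overlap at which $n+1$ qubits fit into $2^n$ dimensions. We also do not know the optimal exponent in Theorem~\ref{thm:qubits}, and have made no attempt to optimise the value $1/8$.
\end{remark}

\end{document}
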